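\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
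\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{HOD, cofinalities and the total failure of the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $2\le n<\omega$ we build a model of ZFC in which $2^\lambda=\lambda^{+n}$ for all infinite cardinals $\lambda$, while HOD satisfies the GCH and computes all cofinalities correctly. This settles a question of Golshani. The large cardinal hypothesis is optimal, so we also obtain the exact consistency strength of the failure of the GCH everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Sy Friedman, Golshani \cite{Go} produced a model in which $2^\lambda=\lambda^{+3}$ for every infinite cardinal $\lambda$ and HOD satisfies the GCH. Many cardinals of HOD are collapsed in that model, and he asked whether $V$ and HOD can in addition have the same cofinalities \cite[Question 5.2]{Go}. We show that they can, for every finite gap, and that this costs nothing in consistency strength.

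\begin{theorem}\label{main}
Let $2\le n<\omega$. The following theories are equiconsistent.
\begin{enumerate}
\item $\mathrm{ZFC}$ $+$ ``$2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$'' $+$ ``$\HOD\models\mathrm{GCH}$'' $+$ ``$V$ and $\HOD$ have the same cardinals and cofinalities''.
\item $\mathrm{ZFC}$ $+$ ``$2^\lambda\ge\lambda^{+n}$ for every singular strong limit cardinal $\lambda$''.
\item $\mathrm{ZFC}+V=K$ $+$ ``for every ordinal $\delta$, the class of all $\kappa$ with $o(\kappa)\ge\kappa^{+n}+\delta$ is stationary''.
\end{enumerate}
\end{theorem}

Here $V=K$ says that there is no sharp for an inner model with a strong cardinal and that $V$ is the core model. As in \cite{GMi}, $o(\kappa)$ is the order type of the set of total extenders with critical point $\kappa$ on the sequence of $K$. Stationarity is a scheme, and refers to definable clubs.

\begin{remark}
By Patai's theorem a constant gap must be finite, so all possible gaps are covered. For $n=2$ the theorem gives the exact strength of ``the GCH fails everywhere''. The lower bound is a direct application of a theorem of Gitik and Mitchell \cite{GMi}; what is new is the upper bound. The best earlier upper bound known to us, even with no demand on HOD, is $o(\kappa)=\kappa^{+n}+\kappa^+$ \cite{Me1,FG,Go}. A cardinal with $o(\kappa)=\kappa^{+n}+\kappa$ already yields a set model of (3).
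\end{remark}

We compare the proof with earlier ones. The first model in which the GCH fails everywhere is due to Foreman and Woodin \cite{FW}, and fixed gaps are due to Woodin and to Merimovich \cite{Me1}. Friedman and Golshani \cite{FG} obtained such a model together with an inner model of the GCH having the same cofinalities, but their collapses are homogeneous and so do not enter HOD. All these models are cut off at the top cardinal of a Radin forcing. Under (3) there need be no such cardinal.

We therefore build the model as a union of set generic extensions. Replacement in the union comes from an extender based Magidor forcing in which each point is followed by a forcing chosen by a prescribed strategy. Interleaving forcings of the same kind in place of a top extender is an idea of Gitik and Jirattikansakul \cite{GJ1,GJ2}, who violate the SCH on a club in an inaccessible cardinal from essentially the case $n=2$ of the stationarity hypothesis in Theorem \ref{inacc} below. Their conditions use names for Cohen conditions. Here the GCH must fail at successor cardinals as well, so the Cohen conditions have to come from the ground model, and only the choice of the interleaved forcing depends on the generic object.

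The presentation of the extenders follows \cite{Me2}, and the pattern of collapses and Cohen forcings is that of \cite{Me1}. The Cohen generic at a cardinal guides those below it, by an observation from \cite{FG}. The homogeneity argument extends those of \cite{Go,GMe}. Each collapse is made definable by killing stationary sets, a standard device used for instance in \cite{FM}.

The method also gives a result in the form of \cite[Theorem 1.1]{Go}, whose proof likewise starts from the core model.

\begin{theorem}\label{inacc}
Assume $V=K$, and let $2\le n<\omega$. Let $\theta$ be an inaccessible cardinal such that $\{\kappa<\theta: o(\kappa)\ge\kappa^{+n}+\delta\}$ is stationary for every $\delta<\theta$. Then there is a generic extension in which $\theta$ is inaccessible and $V_\theta$ satisfies theory $(1)$ of Theorem \ref{main}.
\end{theorem}

Section 2 introduces the extensions out of which the model is assembled. Theorem \ref{main} is proved in Section 3 and Theorem \ref{inacc} in Section 4. Section 5 contains two questions.

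\section{Prikry type continuations}

Fix $2\le n<\omega$. In this section $V$ satisfies $\mathrm{GCH}+V=\HOD$ and has unboundedly many inaccessible cardinals. We regard an extension $N$ of $V$ as a structure $(N,\in,V)$, and OD means ordinal definable in this structure. Thus every element of $V$ is OD. The word ``inaccessible'' always refers to $V$. A preorder is $\theta$-closed if descending sequences of length less than $\theta$ have lower bounds.

$\Add(\lambda,Y)$ is the set of partial functions from $\lambda\times Y$ to $2$ of size less than $\lambda$, \emph{as computed in $V$}. Elements of $\lambda$ are called rows and elements of $Y$ columns. Put
\[
\QQ_\kappa=\prod_{i=1}^n\Add(\kappa^{+i},\kappa^{+n+i}).
\]
We treat its conditions as single partial functions, so that $q\supseteq q'$ means that $q$ is stronger than $q'$.

We use Easton's lemma in the following form. Say that $z\in Z$ \emph{reduces} a set $D\subseteq P\times Z$ if $\{p:(p,z)\in D\}$ is dense in $P$.

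\begin{lemma}\label{reduce}
Let $\theta$ be regular, let $P$ be $\theta$-c.c.\ and let $Z$ be $\theta$-closed. Given fewer than $\theta$ dense open subsets of $P\times Z$, the set of $z$ reducing all of them is dense and open.
\end{lemma}

\begin{proof}
By closure it suffices to treat one set $D$. Choose $(p_i,z_i)\in D$ with the $z_i$ descending and the $p_i$ pairwise incompatible, until the $p_i$ form a maximal antichain. This takes fewer than $\theta$ steps, and any lower bound of the $z_i$ reduces $D$.
\end{proof}

\begin{definition}
Let $\rho$ be $\omega$ or inaccessible. A pair $(N,\rho)$ is a \emph{position} if the following hold, where $\rho^{+i}$ is computed in $V$.
\begin{itemize}
\item[(P1)] $N$ is an extension of $V$ by a $\rho^{+n+1}$-c.c.\ forcing of size at most $\rho^{+2n}$, and all cardinals above $\rho$ are preserved.
\item[(P2)] In $N$, $2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda\le\rho^{+n}$.
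\item[(P3)] In $N$, every infinite cardinal $\lambda$ has at most $\lambda^+$ OD subsets.
\item[(P4)] In $N$, every singular limit ordinal $\gamma\le\rho$ has a cofinal subset of order type less than $\gamma$ which is definable over $(H(\rho^+),\in)$ with parameters from $V$.
\end{itemize}
A forcing in $V$ has \emph{height} $\rho$ if it has the size and chain condition in (P1) and forces that $(V[G],\rho)$ is a position.
\end{definition}

For example, $\Add(\omega,\omega_n)\times\QQ_\omega$ has height $\omega$, since it is weakly homogeneous.

\begin{definition}
A \emph{continuation} of a position $(N,\rho)$ is a triple $(T,Z,\rho')$ with $\rho'\ge\rho$ such that:
\begin{itemize}
\item[(C1)] $(Z,\le^*)$ is, in $V$, a $\rho^{+n+1}$-closed preorder of size at most $(\rho')^{+2n}$.
\item[(C2)] $(T,\le)$ is an OD forcing notion of $N$, $T\subseteq Z$, and $z\le^*t\in T$ implies that $z\in T$ and $z\le t$.
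\item[(C3)] For every $t\in T$, each sentence of the forcing language of $T$ over $N$ is decided by some $z\le^*t$.
\item[(C4)] In $N$, $T$ is $(\rho')^{+n+1}$-c.c.\ and forces that $(N[G],\rho')$ is a position.
\end{itemize}
We then write $(N,\rho)\sqsubseteq(N[G],\rho')$.
\end{definition}

Both notions are first order over $(N,\in,V)$. The trivial forcing is a continuation, and so is the cone below any condition of a continuation.

\begin{lemma}\label{basic}
Let $(N,\rho)$ be a position.
\begin{itemize}
\item[(a)] If \textup{(C1)--(C3)} hold, then $T$ adds no subsets of $\rho^{+n}$.
\item[(b)] Let $T\subseteq V$ be an OD forcing notion of $N$, and let $G$ be $T$-generic. If a set of ordinals $x\in N$ is OD in $N[G]$, then it is OD in $N$.
\item[(c)] The relation $\sqsubseteq$ is transitive.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ witness (P1), and work below a condition of $P$ forcing the hypotheses.

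(a) Let $t\in T$ and let $\dot x$ be a $T$-name. For $\zeta<\rho^{+n}$ consider the pairs $(p,z)$ such that $z\le^*t$ and $p$ forces that $z$ decides ``$\zeta\in\dot x$''. These sets are dense open below $t$. A condition $z$ reducing all of them decides $\dot x\cap\rho^{+n}$.

(b) Some $t\in T$ forces that $\check x$ is the $\zeta$-th OD set, for some $\zeta$. So $x$ is definable in $N$ from $T$, $t$ and $\zeta$.

(c) Let $(T,Z,\rho')$ lead to $N[G]$, and let $(T',Z',\rho'')$ be a continuation there. Restrict $T$ to a condition in $G$ which forces, for a fixed $\zeta$, that the $\zeta$-th OD set $\dot T'$ is a continuation with these $Z'$ and $\rho''$. Consider $\{(t,t'):t\Vdash\check t'\in\dot T'\}\subseteq Z\times Z'$, ordered as an iteration. Only (C3) needs an argument. Given $(t,t')$ and $\varphi$, apply Lemma \ref{reduce} to $P*\dot T$ and $Z'$ to get $z'\le^*t'$ such that $t$ forces that $z'$ decides $\varphi$. Then take $z\le^*t$ deciding in which way.
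\end{proof}

We now describe the basic continuation. Let $\kappa>\rho$ be inaccessible, and put $\chi=\rho^{+2n}$ and $\chi^-=\rho^{+2n-1}$. Note that $\chi^-\ge\rho^{+n+1}$. In $V$, take the least sequence $\langle S_{\zeta\eta}:\zeta,\eta<\chi\rangle$ of disjoint stationary subsets of $\chi\cap\operatorname{cof}(\chi^-)$ with $\min S_{\zeta\eta}>\zeta,\eta$. A condition in $\LL(\rho,\kappa)$ is a pair $(h,c)\in V$, where $c\ni0$ is closed and bounded in $\chi$, $h:\max c\to\kappa$, and
\[
c\cap S_{\zeta\eta}\ne\emptyset\ \Longrightarrow\ h(\zeta)\le h(\eta).
\]
The order is end-extension. This forcing is $\chi^-$-closed, is contained in $V_\kappa$, and adds a surjection from $\chi$ onto $\kappa$. Let
\[
\RR(\rho,\kappa)=\LL(\rho,\kappa)\times\prod_{i=1}^n\Add\bigl(\rho^{+n+i},[\kappa,\kappa^{+i})\bigr),
\qquad
\St(\rho,\kappa)=\RR(\rho,\kappa)\times\QQ_\kappa .
\]

\begin{lemma}\label{step}
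Let $T=Z=\St(\rho,\kappa)$, with $\le^*$ equal to $\le$. Then $(T,Z,\kappa)$ is a continuation of every position $(N,\rho)$. We call it a \emph{step}.
\end{lemma}

\begin{proof}
(C1)--(C3) are clear. Let $P$ witness (P1) for $N$, and let $N'$ be the extension of $N$ by $T$. Let $\theta$ be a cardinal of $V$ in $[\rho^{+n+1},\chi]$ or in $[\kappa^+,\kappa^{+n+1}]$. Write $P\times T=A_\theta\times B_\theta$, where $A_\theta$ consists of $P$, the factors $\Add(\lambda,\cdot)$ with $\lambda<\theta$ and, if $\theta>\kappa$, the factor $\LL=\LL(\rho,\kappa)$. By the $\Delta$-system lemma, $A_\theta$ is $\theta$-c.c. Also $B_\theta$ is $\theta$-closed unless $\theta=\chi$.

Consider a condition of $B_\chi$ in which $h(\zeta)\le h(\eta)$. By the GCH there are elementary submodels $Y$ of a large $H(\Theta)$, containing any given parameter, which have size $\chi^-$, are closed under shorter sequences, and satisfy $Y\cap\chi\in S_{\zeta\eta}$. A $Y$-generic descending $\chi^-$-sequence below our condition has a lower bound, since $Y\cap\chi$ may be added to $c$. So below this condition $B_\chi$ adds no $\chi^-$-sequences and keeps $S_{\zeta\eta}$ stationary. Taking $\zeta=\eta=0$ shows that $B_\chi$ adds no $\chi^-$-sequences at all. Hence after forcing with $B_\chi$, $P$ is still $\rho^{+n+1}$-c.c.\ and the Cohen factors of $A_\chi$ are still $\chi$-Knaster, so $A_\chi$ is still $\chi$-c.c.

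It follows that each $\theta$ as above is preserved, and that its bounded subsets in $N'$ are added by $A_\theta$. The cardinals of $N'$ are thus those of $N$ outside $(\chi,\kappa]$. Counting nice names gives $2^{\rho^{+n+i}}=\kappa^{+i}$ and $2^{\kappa^{+i}}=\kappa^{+n+i}$ for $1\le i\le n$. This proves (P1), (P2) and the chain condition.

Let $h:\chi\to\kappa$ be the generic surjection. Since $\chi$-c.c.\ forcing preserves stationary subsets of $\chi$, we have
\[
h(\zeta)\le h(\eta)\iff S_{\zeta\eta}\text{ is stationary in }N'.
\]
As $h$ is the rank function of this prewellorder, it is definable over $H(\kappa^+)^{N'}$ from a parameter in $V$. This gives (P4) for ordinals in $(\chi,\kappa]$. Singular ordinals in $(\rho,\chi]$ are singular in $V$, and for ordinals up to $\rho$ the old witnesses work.

For (P3), let $N_1$ be the extension of $N$ by $\LL$. The remaining factors are weakly homogeneous, so an OD set $x\subseteq\lambda$ of $N'$ is OD in $N_1$. If $\lambda<\chi$, then $x\in N$ by the argument given for $B_\chi$, and $x$ is OD in $N$ by Lemma \ref{basic}(b). If $\lambda\ge\chi$ and $\varphi$ defines $x$ in $N_1$, then $x$ is determined by $\{(\zeta,t):t\Vdash\varphi(\zeta)\}$, which is an OD subset of $\lambda\times\LL$ in $N$. There are at most $\max(\lambda,\kappa)^+$ such sets, and this is the successor of $\lambda$ in $N'$.
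\end{proof}

A \emph{strategy} is a formula with ordinal parameters which defines a continuation of every position. The next lemma makes the data $Z$ and $\rho'$ independent of the generic filter.

\begin{lemma}\label{mix}
Let $\Sigma$ be a strategy and let $P$ have height $\rho$. There are $Z,\rho'\in V$, $z\in Z$ and a name $\dot T$ such that $P$ forces:
\begin{itemize}
\item[(a)] $(\dot T,Z,\rho')$ is a continuation and $z\in\dot T$;
\item[(b)] $\dot T$ is equivalent to the continuation given by $\Sigma$ followed by a step;
\item[(c)] $\dot T$ is defined from a fixed element of $V$ by a formula depending only on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the set of triples $i=(Z_i,\rho_i,t_i)$ such that some condition forces that $\Sigma$ gives a continuation of the form $(T_0,Z_i,\rho_i)$, and that $t_i$ is the first element of $T_0$ in the well-order of $V$. Let $\rho'$ be the least inaccessible with $J\in V_{\rho'}$. Put
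\[
Z=\prod_{i\in J}\bigl(Z_i\times\St(\rho_i,\rho')\bigr)
\]
with full support, and $z=\langle(t_i,1):i\in J\rangle$. In the extension let $i$ be the true triple. Let $T$ consist of the $y\in Z$ with $y(i)\in T_0\times\St(\rho_i,\rho')$, compared only at the coordinate $i$. Now apply Lemmas \ref{basic}(c) and \ref{step}.
\end{proof}

\section{GCH can fail everywhere while HOD computes cofinalities}

This section contains the proof of Theorem \ref{main}. In Subsections 3.1--3.4 we define a forcing which follows a strategy transfinitely often. In Subsections 3.5--3.7 we show that it is a continuation. The model is built in Subsection 3.8, and the core model enters only in Subsection 3.9.

\subsection{Extender sequences}
Our hypothesis $(*)$ on $V$ is the following. $\mathrm{GCH}+V=\HOD$ holds, and there is a definable sequence $\vec E=\langle E_{\kappa,\xi}:\xi<\ell(\kappa)\rangle$, with $\ell(\kappa)\le\kappa$, such that:
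\begin{itemize}
\item $E_{\kappa,\xi}$ is a $(\kappa,\kappa^{+n})$-extender whose ultrapower $j_{\kappa,\xi}:V\to M_{\kappa,\xi}$ satisfies $H(\kappa^{+n})\subseteq M_{\kappa,\xi}$;
\item the extenders on $\kappa$ in $j_{\kappa,\xi}(\vec E)$ are exactly $\langle E_{\kappa,\eta}:\eta<\xi\rangle$;
\item for every $\delta$, every definable club contains some $\kappa$ with $\ell(\kappa)\ge\delta$.
\end{itemize}
In the last clause we can get $\ell(\kappa)=\delta$, by taking a limit point $\kappa'$ of the club with $\ell(\kappa')>\delta$ and reflecting with $E_{\kappa',\delta}$.

Fix a strategy $\Sigma$, a forcing $\PP_0^+$ of height $\rho_0$, and an ordinal $0<\delta\le\rho_0$. By recursion we define a class $X$ and, for $\beta\in X$, a forcing $\PP_\beta$ of height $\beta$. Given $\PP_\beta$, Lemma \ref{mix} provides $Z_\beta$, $\rho_\beta$, $z_\beta$ and $\dot T_\beta$. We put
\[
U_\beta=\{z\in Z_\beta:z\le^*z_\beta\},\qquad
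\PP_\beta^+=\{(p,t):p\in\PP_\beta,\ p\Vdash\check t\in\dot T_\beta\}.
\]
Then $U_\beta$ is $\beta^{+n+1}$-closed, and the iteration $\PP^+_\beta$ has height $\rho_\beta$. Write $I=X\cup\{0\}$. We let $\kappa\in X$ if and only if $\kappa$ is inaccessible, $\ell(\kappa)\le\delta$, and all the objects associated with members of $I\cap\kappa$ lie in $V_\kappa$. The last requirement holds on a definable club, so $X$ will contain some $\kappa$ with $\ell(\kappa)=\delta$.

Until the end of Subsection 3.7 we fix $\kappa\in X$, and assume that all the results of these subsections hold at smaller members of $X$. For $\xi<\ell(\kappa)$ write $j_\xi:V\to M_\xi$ for $j_{\kappa,\xi}$. The model $M_\xi$ is closed under $\kappa$-sequences, and $\kappa\in j_\xi(X\cap\kappa)$. For $\eta<\xi$, it computes $j_\eta\res H(\kappa^{+n})$ correctly, as it contains $E_{\kappa,\eta}$ and all functions from $\kappa$ into $H(\kappa^{+n})$. In particular
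\[
\QQ_\kappa^{M_\eta}\subseteq\QQ_\kappa^{M_\xi}\subseteq\QQ_\kappa .
\]

A \emph{$\kappa$-domain} is a set $d\subseteq[\kappa,\kappa^{+n})$ with $\kappa\in d$ and $|d|\le\kappa$. A \emph{$d$-object} is an order preserving partial function $\nu$ on $d$ such that $\nu^0:=\nu(\kappa)$ is defined and belongs to $X\cap\kappa$, and $\ran\nu$ is a $\nu^0$-domain. The \emph{order} of $\nu$ is $\ell(\nu^0)$. There are at most $\kappa$ many $d$-objects. Let $\mc_\xi(d)=(j_\xi\res d)^{-1}$.

A set $A$ of $d$-objects of order less than $\ell(\kappa)$ is \emph{large} if $\mc_\xi(d)\in j_\xi(A)$ for all $\xi<\ell(\kappa)$. The $\xi$-th requirement only concerns objects of order $\xi$, and ``almost all objects of order $\xi$'' refers to the corresponding measure. We write $A^0=\{\nu^0:\nu\in A\}$. For a function $F$ on $A$ we write $[F]_\xi=j_\xi(F)(\mc_\xi(d))$. Every element of $M_\xi$ has this form, once $d$ is big enough.

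\subsection{Blocks}
Let $\alpha\in I\cap\kappa$. The \emph{support} of $r\in\RR(\rho,\kappa)$ is the set of columns used in its Cohen part. If the support is contained in $\dom\nu$, then $\nu r$ is obtained from $r$ by moving each column $\gamma$ to $\nu(\gamma)$ and keeping the $\LL$-part. For functions $f$ and $g$, the function $f\oplus g$ is $f$ overwritten by $g$.

\begin{definition}
An \emph{$(\alpha,\kappa)$-preblock} is a tuple $b=(f,q,A,F,r,u)$ such that:
\begin{enumerate}
\item $f:d\to\kappa$ for some $\kappa$-domain $d$, and $q\in\QQ_\kappa$;
\item $A$ is a large set of $d$-objects, and $\nu^0>\alpha$ for all $\nu\in A$;
\item $F(\nu)\in\QQ_{\nu^0}$ for $\nu\in A$, and $[F]_\eta\subseteq[F]_\xi\subseteq q$ for $\eta\le\xi<\ell(\kappa)$;
\item for $\beta\in\{\alpha\}\cup A^0$, $r(\beta)\in\RR(\rho_\beta,\kappa)$ and its support is contained in $d$;
\item $u(\beta)\in U_\beta$ for $\beta\in A^0$.
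\end{enumerate}
We write $d^b,f^b,q^b$ and so on for the components. We let $c\le^*b$ if:
\begin{itemize}
\item $f^c\supseteq f^b$ and $q^c\supseteq q^b$;
\item $\nu\res d^b\in A^b$ and $F^c(\nu)\supseteq F^b(\nu\res d^b)$ for all $\nu\in A^c$;
\item $r^c(\beta)\le r^b(\beta)$ and $u^c(\beta)\le^*u^b(\beta)$ wherever the left sides are defined.
\end{itemize}
\end{definition}

To \emph{cut down} a preblock is to pass to a large subset of $A$ and restrict $F$, $r$ and $u$. One can also enlarge $d$, extending $f$ arbitrarily and pulling back $A$ and $F$ along $\nu\mapsto\nu\res d$.

For $\nu\in A$, the \emph{upper part} $b\up\nu$ is the $(\nu^0,\kappa)$-preblock obtained by replacing $f$ with $f\oplus\nu$ and $A$ with $\{\mu\in A:\mu^0>\nu^0\}$, and restricting $F$, $r$ and $u$.

\begin{definition}
A preblock $b$ is a \emph{block} if for all $\mu,\nu\in A$:
\begin{itemize}
\item[(B1)] $\mu^0\le\nu^0$ implies $\dom\mu\subseteq\dom\nu$.
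\item[(B2)] $f[\dom\nu]\subseteq\nu^0$, and for $\beta\in\dom r\cap\nu^0$, $\nu r(\beta)$ is defined and belongs to $\RR(\rho_\beta,\nu^0)$.
\item[(B3)] The \emph{lower part} $b\dn\nu=(f\circ\nu^{-1},F(\nu),A',F',r',u')$ is an $(\alpha,\nu^0)$-preblock. Here $A'$ consists of the maps $\sigma\circ\nu^{-1}$, where $\sigma\in A$, $\sigma^0<\nu^0$ and $\sigma$ has smaller order than $\nu$. Further, $F'(\sigma\circ\nu^{-1})=F(\sigma)$, $r'(\beta)=\nu r(\beta)$ and $u'(\beta)=u(\beta)$.
\end{itemize}
$\BB(\alpha,\kappa)$ is the set of $(\alpha,\kappa)$-blocks, ordered by $\le^*$.
\end{definition}

By (B1), a block has at most $\beta^{+n}$ objects $\nu$ with $\nu^0=\beta$. The following rules are direct computations. If $c\le^*b$ are blocks, $\nu\in A^c$ and $\bar\nu=\nu\res d^b$, then
\begin{equation}\label{mono}
c\dn\nu\le^*b\dn\bar\nu,\qquad c\up\nu\le^*b\up\bar\nu .
\end{equation}
The second rule holds for preblocks too. If $\mu,\nu\in A^b$ and $\mu^0<\nu^0$, then with $\mu'=\mu\circ\nu^{-1}$,
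\begin{equation}\label{comm}
(b\up\mu)\up\nu=b\up\nu,\qquad (b\dn\nu)\dn\mu'=b\dn\mu,\qquad (b\dn\nu)\up\mu'=(b\up\mu)\dn\nu .
\end{equation}
In the last two equations $\mu$ has smaller order than $\nu$. The second equation shows that lower parts of blocks are blocks. Upper parts are blocks because removing boundedly many objects does not affect largeness. Strengthening $q$ alone also leads from blocks to blocks.

For $\beta<\kappa$ a block has fewer than $\kappa$ objects with $\nu^0=\beta$. Hence the members of $j_\xi(A)$ below $\kappa$ are the $j_\xi(\mu)$ with $\mu\in A$. Moreover $j_\xi(\mu)\circ\mc_\xi(d)^{-1}=\mu$. Writing $A_{<\xi}$ for the set of members of $A$ of order less than $\xi$, we obtain
\begin{equation}\label{los}
j_\xi(b)\dn\mc_\xi(d)=(f,[F]_\xi,A_{<\xi},F,r,u),
\end{equation}
with the last three components restricted accordingly. This uses only (B1) and (B2).

\subsection{Density lemmas}

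\begin{lemma}\label{blocks}
\begin{itemize}
\item[(a)] Every preblock can be cut down to a block.
\item[(b)] $\BB(\alpha,\kappa)$ is $\rho_\alpha^{+n+1}$-closed.
\item[(c)] Let $b,c\in\BB(\alpha,\kappa)$. Suppose that their components $f$, $q$, $r(\beta)$ and $u(\beta)$ are compatible wherever both are defined. Then $b$ and $c$ have a common extension with $q=q^b\cup q^c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a surjection $e:\kappa\to d$. Almost all objects of each order satisfy $\dom\nu=e[\nu^0]$ and (B2), so we may assume (B1) and (B2). Now, by recursion on $\xi<\ell(\kappa)$, discard the objects of order $\xi$ for which (B3) fails. This depends only on the objects of smaller order that have been kept. If these have measure one for each smaller order, then the right side of \eqref{los} is a preblock in $M_\xi$, by coherence. So almost all objects of order $\xi$ are kept.

(b) The \emph{limit} of a descending sequence of preblocks $b_i$ is given by
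\[
f=\bigcup_i f_i,\quad q=\bigcup_i q_i,\quad A=\{\nu:\forall i\ \nu\res d_i\in A_i\},\quad F(\nu)=\bigcup_i F_i(\nu\res d_i).
\]
For $r(\beta)$ and $u(\beta)$ we take lower bounds, using the eventual value if there is one. If the length is less than $\rho_\alpha^{+n+1}$, then all the bounds exist, $A$ is large, and $[F]_\xi=\bigcup_i[F_i]_\xi$. So the limit is a preblock, and (a) applies.

(c) Pull both blocks back to $d^b\cup d^c$. Since $[F^b]_\xi\cup[F^c]_\xi\subseteq q^b\cup q^c$, the values of $F^b$ and $F^c$ are compatible on a large set. Take unions and lower bounds there, and apply (a).
\end{proof}

\begin{lemma}\label{fusion}
Let $b\in\BB(\alpha,\kappa)$, and let $D_\beta\subseteq\BB(\beta,\kappa)$ be dense open for $\beta\in X\cap\kappa$. There is a block $b^*\le^*b$ such that $b^*\up\nu\in D_{\nu^0}$ for all $\nu\in A^{b^*}$.
\end{lemma}

\begin{proof}
For preblocks write $c'\le_\beta c$ if $c'\le^*c$ and:
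\begin{itemize}
\item they have the same $r\res\beta$ and the same $u\res(\beta+1)$;
\item a $d^{c'}$-object $\nu$ with $\nu^0\le\beta$ is in $A^{c'}$ exactly when $\nu\res d^c\in A^c$, and then $F^{c'}(\nu)=F^c(\nu\res d^c)$.
\end{itemize}
We build preblocks $b_i$ for $i\le\kappa$, with $b_0=b$ and $b_k\le_ib_i$ for $i<k$. For $i<\kappa$ we fix a surjection $e_i:\kappa\to d_i$, and we put $x_\beta=\bigcup_{i<\beta}e_i[\beta]$.

At limit stages take the limit. The required bounds exist, because $r(\beta)$, $u(\beta)$ and the $F(\nu)$ with $\nu^0=\beta$ lie in $\beta^+$-closed orders and do not change after $b_{\beta+1}$. At stage $\kappa$, membership of $\nu$ in $A$ and the value $F(\nu)$ are determined by the $b_i$ with $i<\nu^0$. Therefore $A$ is large and $[F]_\xi=\bigcup_{i<\kappa}[F_i]_\xi$, so $b_\kappa$ is a preblock too.

To get $b_{\beta+1}$, list the objects $\nu$ of $b_\beta$ with $\nu^0=\beta$ and $\dom\nu=x_\beta$. There are at most $\beta^{+n}$ of them, and we treat them one by one along a $\le_\beta$-descending sequence. Limits exist, since all components that change lie in $\beta^{+n+1}$-closed orders. Given the current preblock $c$ and the next object $\nu$, choose $a\le^*c\up\nu$ in $D_\beta$. Let $c'\le_\beta c$ be obtained from $a$ by restoring the values of $f^c$ on $\dom\nu$ and putting back the part of $c$ that $\le_\beta$ freezes. Then $c'\up\nu=a$, and we continue with $c'$.

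Almost all objects of $b_\kappa$ satisfy $\dom\nu=x_{\nu^0}$, because $\bigcup_{i<\kappa}j_\xi(e_i)[\kappa]=j_\xi[d_\kappa]$. Cut down to these, and then to a block $b^*$. Each object $\nu$ of $b^*$ was treated at stage $\nu^0$, so \eqref{mono} finishes the proof.
\end{proof}

\begin{lemma}\label{integrate}
Let $b\in\BB(\alpha,\kappa)$, and let $O_\nu\subseteq\BB(\alpha,\nu^0)$ be dense open for $\nu\in A^b$. There is a block $b'\le^*b$ such that $b'\dn\nu\in O_{\nu\res d^b}$ for all $\nu\in A^{b'}$.
\end{lemma}

\begin{proof}
Since $\ell(\kappa)\le\rho_0$, Lemma \ref{blocks}(b) and \eqref{mono} allow us to treat one order $\xi$ at a time. Let $b=(f,q,A,F,r,u)$ have domain $d$. In $M_\xi$, let $\bar b$ be the block \eqref{los} and let $O=[\nu\mapsto O_\nu]_\xi$.

We first find $c\le^*\bar b$ in $O$ with $q^c$ compatible with $q$. The conditions $q^c$, for $c\le^*\bar b$ in $O$, are dense below $[F]_\xi$ in $\QQ_\kappa^{M_\xi}$. In $M_\xi$ choose among them a maximal antichain below $[F]_\xi$, and let $S$ be the union of the domains of its members. By the chain condition, $S$ has size at most $\kappa^{+n}$ in $M_\xi$. Since $H(\kappa^{+n})\subseteq M_\xi$, it follows that $q\res S\in\QQ_\kappa^{M_\xi}$. This condition extends $[F]_\xi$, so it is compatible with some member $q^c$ of the antichain. Then so is $q$.

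Choose a domain $d'\supseteq d^c$ and, for $\xi\le\zeta<\ell(\kappa)$, a function $F_\zeta$ on $d'$-objects with $[F_\zeta]_\zeta=[F]_\zeta\cup q^c$. Define a preblock $b'\le^*b$ with domain $d'$ as follows. Let $f'\supseteq f^c$, $q'=q\cup q^c$ and $r'(\alpha)=r^c(\alpha)$. For orders less than $\xi$, pull back $A^c$ and $F^c$, and take $r'$ and $u'$ from $c$. For an order $\zeta\ge\xi$, keep the objects $\nu$ with $\nu\res d\in A$ and $F(\nu\res d)\subseteq F_\zeta(\nu)\in\QQ_{\nu^0}$, put $F'(\nu)=F_\zeta(\nu)$, and take $r'$ and $u'$ from $b$.

Cut $b'$ down to a block. By \eqref{los}, $j_\xi(b')\dn\mc_\xi(d')\le^*c$, so this block is in $O$. Thus almost all objects of order $\xi$ are as required, and we cut down once more.
\end{proof}

\subsection{Definition of the forcing notion $\PP_\kappa$}
Let $b$ be a block, and let $\nu_1,\dots,\nu_m\in A^b$ with $\nu_1^0<\dots<\nu_m^0$. They split $b$ into the blocks
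\[
b_i=(b\up\nu_{i-1})\dn\nu_i\quad(1\le i\le m),\qquad b_{m+1}=b\up\nu_m,
\]
where $b\up\nu_0$ means $b$. A sequence of blocks $\langle c_1,\dots,c_{m+1}\rangle$ \emph{refines} $b$, with \emph{witness} $\vec\nu$, if $c_i\le^*b_i$ for all $i$.

The witness is unique. Indeed, the $c_i$ determine the $\nu_i^0$, and hence by (B1) the sets $\dom\nu_i$. Then $\nu_m$ is a restriction of $f^{c_{m+1}}$, and $\nu_{i-1}$ is a restriction of $f^{c_i}\circ\nu_i$. By \eqref{mono} and \eqref{comm}, refining each $c_i$ gives again a refinement of $b$, whose witness contains $\vec\nu$.

\begin{definition}\label{forcing}
A condition in $\PP_\kappa$ is a sequence
\[
p=\langle s_0,b_1,t_1,\dots,b_m,t_m,b_{m+1}\rangle
\]
such that, for some $0=\beta_0<\beta_1<\dots<\beta_{m+1}=\kappa$ in $I$:
\begin{itemize}
\item $s_0\in\PP_0^+$, and $b_i\in\BB(\beta_{i-1},\beta_i)$ for all $i$;
\item for $1\le i\le m$, the sequence $p\res\beta_i=\langle s_0,b_1,t_1,\dots,b_i\rangle$ is a condition in $\PP_{\beta_i}$ forcing $\check t_i\in\dot T_{\beta_i}$.
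\end{itemize}
The \emph{points} of $p$ are $\beta_1,\dots,\beta_m$. We call $\beta_m$ its \emph{last point}, even if $m=0$. We let $p'\le p$ if:
\begin{itemize}
\item $s_0'\le s_0$, and every point of $p$ is a point of $p'$;
\item each $b_i$ is refined by the blocks of $p'$ between $\beta_{i-1}$ and $\beta_i$;
\item if $\beta$ is a point of $p'$ with entry $t'$, then $p'\res\beta\Vdash t'\le t$, where $t=t_i$ if $\beta=\beta_i$, and $t=u^{b_i}(\beta)$ if $\beta_{i-1}<\beta<\beta_i$.
\end{itemize}
\end{definition}

The order is transitive by the preceding remarks. The conditions with last point $\alpha$ form the product $\PP_\alpha^+\times\BB(\alpha,\kappa)$, and we write them as pairs $(s,b)$. Replacing an initial part of $p$ by a stronger element of $\PP_\beta$ or $\PP_\beta^+$ gives a condition below $p$. So if $G$ is generic and $\beta$ is a point of one of its members, then $G$ induces generic filters $G_\beta\subseteq\PP_\beta$ and $G_\beta^+\subseteq\PP_\beta^+$. It also induces $G_0^+\subseteq\PP_0^+$.

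For $p=(s,b)$ and $\nu\in A^b$, put
\[
p\cat\nu=\langle s,\ b\dn\nu,\ u^b(\nu^0),\ b\up\nu\rangle\le p,
\]
and define $p\cat\vec\nu$ by iteration. Every $p'\le p$ extends some $p\cat\vec\nu$ which has the same last point as $p'$.

\begin{lemma}\label{predense}
Let $p=(s,b)$ and $\xi<\ell(\kappa)$. The conditions $p\cat\nu$, for $\nu\in A^b$ of order $\xi$, are predense below $p$.
\end{lemma}

\begin{proof}
Let $p'\le p$. Among $\kappa$ and the points of $p'$ above the last point of $p$, let $\beta$ be least with $\ell(\beta)\ge\xi$. If $\ell(\beta)>\xi$, extend $p'$ by splitting its block ending at $\beta$ with an object of order $\xi$. Now the witness for the refinement of $b$ contains an object $\nu$ of order $\xi$, and all its earlier members have smaller order. By \eqref{comm}, $p'\le p\cat\nu$.
\end{proof}

\subsection{The Prikry property}

\begin{lemma}\label{prikry}
For every sentence $\varphi$ and every $\alpha\in I\cap\kappa$, the conditions deciding $\varphi$ are dense in $\PP_\alpha^+\times\BB(\alpha,\kappa)$.
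\end{lemma}

\begin{proof}
If $\ell(\kappa)=0$, extensions cannot change the last point and there is nothing to prove. So let $\ell(\kappa)>0$. Call a condition \emph{bad} if no extension with the same last point decides $\varphi$.

Consider the three \emph{outcomes} ``forces $\varphi$'', ``forces $\neg\varphi$'' and ``is bad''. In each product $\PP_\beta^+\times\BB(\beta,\kappa)$ they define disjoint open sets whose union is dense. Moreover, a condition has a given outcome as soon as it has this outcome after densely many strengthenings of a fixed initial part. Call $p=(s,b)$ \emph{very bad} if $p$ and all the $p\cat\nu$ are bad.

\begin{claim}
If $(s,b)$ is bad, then $(s,b')$ is very bad for some $b'\le^*b$.
\end{claim}

\begin{proof}
Let $\alpha$ be the last point. By Lemmas \ref{reduce} and \ref{fusion} we may assume that, for each $\nu\in A^b$, the condition $(t,b\up\nu)$ has an outcome for densely many $t\in\PP_{\nu^0}^+$. Let $\dot v_\nu$ be the $\PP_{\nu^0}^+$-name for this outcome.

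Let $\beta\in(A^b)^0$. For each of the at most $\beta^{+n}$ objects with $\nu^0=\beta$, the pairs in $\PP_\beta\times U_\beta$ deciding $\dot v_\nu$ are dense, by (C3). Strengthen $u^b(\beta)$ so that it reduces all these sets. Let $\dot w_\nu$ be the $\PP_\beta$-name for the value which the new $u^b(\beta)$ forces on $\dot v_\nu$.

By the present lemma at $\nu^0$, the conditions deciding $\dot w_\nu$ are dense in $\PP^+_\alpha\times\BB(\alpha,\nu^0)$. Lemmas \ref{reduce} and \ref{integrate} give $c\le^*b$ such that, for each $\nu\in A^c$, the condition $(s',c\dn\nu)$ decides $\dot w_{\nu\res d^b}$ for densely many $s'\in\PP_\alpha^+$. Let $k_\nu$ be the partial function sending $s'$ to the value decided. As $\PP_\alpha^+\in V_\kappa$, we can cut $c$ down to a block $b'$ on which $k_\nu$ depends only on the order $\xi$ of $\nu$. Call this function $k_\xi$.

If $s'\le s$ is in the domain of $k_\xi$, then $(s',b')\cat\nu$ has outcome $k_\xi(s')$ for all $\nu\in A^{b'}$ of order $\xi$. This outcome must be ``bad'', since otherwise $(s',b')$ decides $\varphi$ by Lemma \ref{predense}. Such $s'$ are dense below $s$, so every $(s,b')\cat\nu$ is bad.
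\end{proof}

Thus in each $\PP_\beta^+\times\BB(\beta,\kappa)$ the conditions which decide $\varphi$ or are very bad form a dense open set. Let $D_\beta$ be the set of blocks reducing it. Suppose that the lemma fails, and let $p=(s,b)$ be very bad. By Lemma \ref{fusion} we may assume that $b\up\nu\in D_{\nu^0}$ for all $\nu\in A^b$.

If $p\cat\vec\nu=(t,b\up\nu_m)$ is bad, then it is very bad after densely many strengthenings of $t$, and hence it is very bad itself. By induction on the length of $\vec\nu$, every $p\cat\vec\nu$ is bad. But then no extension of $p$ decides $\varphi$, which is absurd.
\end{proof}

Let $g$ be $\PP_\alpha^+$-generic. The \emph{tail} $\PP_{\alpha,\kappa}\in V[g]$ consists of the sequences $w=\langle b_1,t_1,\dots,b_{m+1}\rangle$ such that $s\cat w\in\PP_\kappa$ for some $s\in g$. We let $w'\le w$ if $s\cat w'\le s\cat w$ for some $s\in g$. The conditions of $\PP_\kappa$ with an initial part in $\PP_\alpha^+$ form a dense subset of $\PP_\alpha^+*\dot\PP_{\alpha,\kappa}$.

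Let $Z_{\alpha,\kappa}\in V$ be the set of all sequences of this shape, where the entry at a point $\beta$ is only required to lie in $Z_\beta$. Sequences with the same points are compared coordinatewise by $\le^*$.

\begin{lemma}\label{tail}
$(\PP_{\alpha,\kappa},Z_{\alpha,\kappa},\kappa)$ satisfies \textup{(C1)--(C3)} over $(V[g],\rho_\alpha)$.
\end{lemma}

\begin{proof}
(C1) follows from Lemma \ref{blocks}(b) and the GCH. In (C2) only definability needs comment. By induction on $\beta\in X\cap(\alpha,\kappa]$, the tail $\PP_{\alpha,\beta}$ is what results from carrying out Definition \ref{forcing} in $V[g]$, starting at $\alpha$ and omitting $s_0$. The blocks are those of $V$, and the interleaved forcings are given by their definitions from Lemma \ref{mix}(c). This recursion has only parameters from $V$, and does not mention $g$.

For (C3) we show, by induction on the length of $w$, that for all $s\cat w$ and $\varphi$ there are $s'\le s$ and $w'\le^*w$ such that $s'\cat w'$ decides $\varphi$. For a single block this is Lemma \ref{prikry}. Otherwise let $\beta$ be the last point. By Lemmas \ref{prikry} and \ref{reduce}, extend the last block so that $\varphi$ is decided by densely many initial parts in $\PP_\beta^+$. By (C3) for $\dot T_\beta$ and Lemma \ref{reduce}, directly extend $t_m$ so that $\varphi$ is decided by densely many initial parts below $(s\cat w)\res\beta$. Finally apply the induction hypothesis in $\PP_\beta$ to the sentence saying that the decision is positive.
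\end{proof}

\subsection{Homogeneity}
A \emph{ground statement} is a statement about $(V[G],\in,V)$ with parameters from $V$. Conditions with isomorphic cones force the same ground statements. By Lemma \ref{mix}(c), ``$t\in\dot T_\beta$'' and ``$t'\le t$ in $\dot T_\beta$'' are ground statements for $\PP_\beta$.

We permute rows of $\QQ_\kappa$ instead of flipping values, because an automorphism must restrict to each $M_\xi$ in order to be reflected to the objects. For $\vec\eta=\langle\eta_1,\dots,\eta_n\rangle$ with $\eta_i<\kappa^{+i}$, let $\pi_{\vec\eta}$ be the automorphism of $\QQ_\kappa$ which, in the $i$-th factor, swaps the rows $\zeta$ and $\eta_i+\zeta$ for all $\zeta<\eta_i$. We also allow $\vec\eta$ to be empty, and then $\pi_{\vec\eta}$ is the identity.

\begin{definition}
A \emph{twist} of a block $b$ is a triple $\tau=(g,\vec\eta,\vec\sigma)$ such that:
\begin{itemize}
\item $g:d^b\to\kappa$, and $g[\dom\nu]\subseteq\nu^0$ for all $\nu\in A^b$;
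\item $\eta_i\in d^b\cap\kappa^{+i}$, and $\nu(\eta_i)$ is defined and less than $(\nu^0)^{+i}$ for all $\nu\in A^b$;
\item for $\beta\in\dom r^b$, $\sigma_\beta$ is a permutation of the rows in each Cohen factor of $\RR(\rho_\beta,\kappa)$.
\end{itemize}
For a block $c\le^*b$, we obtain $\tau c$ by replacing $f^c$, $q^c$, $F^c(\nu)$ and $r^c(\beta)$ with
\[
f^c\oplus g,\qquad \pi_{\vec\eta}\,q^c,\qquad \pi_{\nu(\vec\eta)}F^c(\nu),\qquad \sigma_\beta r^c(\beta).
\]
\end{definition}

For $\nu\in A^b$ we have a twist $\tau\dn\nu=(g\circ\nu^{-1},\nu(\vec\eta),\vec\sigma)$ of $b\dn\nu$ and a twist $\tau\up\nu=(g\oplus\nu,\vec\eta,\vec\sigma)$ of $b\up\nu$, with $\vec\sigma$ suitably restricted. These operations obey the rules \eqref{comm}. For $\nu\in A^c$ and $\bar\nu=\nu\res d^b$, comparing components gives
\begin{equation}\label{twist}
(\tau c)\dn\nu=(\tau\dn\bar\nu)(c\dn\nu),\qquad (\tau c)\up\nu=(\tau\up\bar\nu)(c\up\nu).
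\end{equation}
Since $[F^{\tau c}]_\xi=\pi_{\vec\eta}[F^c]_\xi$, the tuple $\tau c$ is a preblock. By \eqref{twist} it is then a block. The map $c\mapsto\tau c$ is an isomorphism between the $\le^*$-cones below $b$ and $\tau b$, with inverse given by $(f^b,\vec\eta,\vec\sigma^{-1})$. Note that $\tau c$ is also the result of a twist of $c$, namely $(f^c\oplus g,\vec\eta,\vec\sigma)$.

\begin{lemma}\label{cones}
Let $\tilde p$ be obtained from $p\in\PP_\kappa$ by applying a twist to each block. Then $\tilde p\in\PP_\kappa$, and the cones below $p$ and $\tilde p$ are isomorphic.
\end{lemma}

\begin{proof}
Go through the points $\beta$ of $p$ in increasing order. By the lemma at $\beta$, the conditions $p\res\beta$ and $\tilde p\res\beta$ force the same ground statements. So $\tilde p$ is a condition.

Let $p'\le p$. Suppose that the block $b$ of $p$, with twist $\tau$, is refined in $p'$ by $\langle c_1,\dots,c_{m+1}\rangle$ with the unique witness $\vec\nu$. Apply $(\tau\up\nu_{i-1})\dn\nu_i$ to $c_i$ for $i\le m$, and $\tau\up\nu_m$ to $c_{m+1}$. Doing this for all blocks of $p$ gives a condition $\tilde p'$, by the first paragraph.

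If $p''\le p'\le p$, then $\tilde p''\le\tilde p'$. The clause about refinements follows from \eqref{comm} and \eqref{twist}. The clause about the entries at the points is preserved because it consists of ground statements and twists do not change $u$. The inverse twists induce the inverse map.
\end{proof}

The \emph{type} of $(s,b)$ consists of $s$, $u^b$ and the sequence of $\LL$-parts of $r^b$. A type is coded by a subset of $V_\kappa$, so there are at most $\kappa^+$ types.

\begin{corollary}\label{homog}
\begin{itemize}
\item[(a)] If $\nu,\mu\in A^b$ and $\nu^0=\mu^0$, then $(t,b\up\nu)$ and $(t,b\up\mu)$ force the same ground statements, for every $t\in\PP^+_{\nu^0}$.
\item[(b)] Two conditions of the same type cannot decide a ground statement in opposite ways.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The two blocks differ only in the values of $f$, so one is a twist of the other.

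(b) Let the conditions be $(s,b)$ and $(s,c)$. Choose $\eta_i\in[\kappa,\kappa^{+i})$ above all rows used in the $i$-th factor by $q^b$ or $q^c$. Choose $\sigma_\beta$ moving the rows used by $r^b(\beta)$ off those used by $r^c(\beta)$. Enlarge the domain of $b$ to contain $d^c$ and the $\eta_i$, and let $g\supseteq f^c$ map the new domain into $\kappa$. Cut down to a block $b'$ for which $\tau=(g,\vec\eta,\vec\sigma)$ is a twist. By Lemma \ref{blocks}(c), $\tau b'$ and $c$ are compatible. Now apply Lemma \ref{cones}.
\end{proof}

\subsection{Cardinal structure of the extension}

\begin{theorem}\label{height}
$\PP_\kappa$ has height $\kappa$. Consequently every tail $\PP_{\alpha,\kappa}$ is a continuation.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{tail}. Clearly $|\PP_\kappa|=\kappa^{+2n}$.

Suppose that $\ell(\kappa)=0$. Then $\PP_\kappa$ is the disjoint sum of the products $\PP_\alpha^+\times\BB(\alpha,\kappa)$, and a block is just a triple $(f,q,r(\alpha))$. So $\BB(\alpha,\kappa)$ is equivalent to $\St(\rho_\alpha,\kappa)\times\Add(\kappa^+,\kappa^{+n})$, which is isomorphic to $\St(\rho_\alpha,\kappa)$. Lemma \ref{step} applies.

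Now suppose that $\ell(\kappa)>0$. Let $G$ be generic, and let $C$ be the set of points of members of $G$.

\smallskip
\emph{Step 1: below $\kappa$.} By density, $C$ is unbounded in $\kappa$, and $\ell$ takes every value less than $\ell(\kappa)$ on $C$. For $\alpha\in C$, Lemmas \ref{tail} and \ref{basic} show that $V[G]$ and $V[G_\alpha^+]$ have the same subsets of $\rho_\alpha^{+n}$, and that those which are OD in $V[G]$ are OD in $V[G_\alpha^+]$. Hence $\kappa$ is a cardinal, and (P2)--(P4) hold below $\kappa$.

\smallskip
\emph{Step 2: \textup{(P4)} at $\kappa$.} Let $\beta\in C\cup\{\kappa\}$, and take a member of $G$ with an $(\alpha,\beta)$-block. Then $\ell(\gamma)<\ell(\beta)$ for all $\gamma\in C\cap(\alpha,\beta)$. So $\beta$ has an immediate predecessor in $C\cup\{0\}$ if $\ell(\beta)=0$, and by density it is a limit point of $C$ otherwise. It follows that $C$ is closed in $\kappa$, and that the Cantor--Bendixson rank of $\beta$ in $C\cup\{\kappa\}$ is at most $\ell(\beta)$. Thus the order type of $C$ is less than $\omega^{\delta+1}<\kappa$. Furthermore
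\[
C=\{\gamma\in X\cap\kappa:(\gamma^+)^V\text{ is a cardinal in }V[G]\}.
\]
Indeed, members of $C$ have this property by Step 1. Any other $\gamma\in X\cap\kappa$ lies between consecutive members $\alpha<\beta$ of $C\cup\{0\}$. Then $\rho_\alpha^{+2n}<\gamma^+<\beta$, so $\gamma^+$ is collapsed in $V[G_\beta]$. Therefore $C$ witnesses (P4) at $\kappa$.

\smallskip
\emph{Step 3: $\kappa^+$ is preserved.} Let $\dot h$ name a function from $\kappa$ to the ordinals. For $\zeta<\beta$, consider the pairs in $\PP_\beta^+\times\BB(\beta,\kappa)$ which either decide $\dot h(\zeta)$ or have no extension in this product that does. By Lemmas \ref{reduce} and \ref{fusion}, there are densely many $(s,b)$ such that every $b\up\nu$ reduces these sets for $\beta=\nu^0$ and all $\zeta<\beta$.

Any value of $\dot h(\zeta)$ that is possible below such an $(s,b)$ is forced by some $(t,c)$ with $c\le^*b\up\nu$ and $\nu^0>\zeta$. It is then forced by $(t',b\up\nu)$ for some $t'\le t$. There are only $\kappa$ pairs $(t',\nu)$, so the range of $\dot h$ is covered by a set of size $\kappa$ in $V$.

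\smallskip
\emph{Step 4: above $\kappa^+$.} The map $(s,b)\mapsto q^b$ is a projection onto $\QQ_\kappa$. Let $H$ be the induced generic filter. In $V[H]$ cardinals are preserved, $2^\kappa=\kappa^+$, and $2^{\kappa^{+i}}=\kappa^{+n+i}$ for $1\le i\le n$.

Take $\kappa^{++}$ conditions of $\PP_\kappa/H$ in $V[H]$. The function $f$ and the Cohen parts of $r$ together have size at most $\kappa$. By the $\Delta$-system lemma, two of the conditions have the same type and are compatible in these components. By Lemma \ref{blocks}(c) they are compatible in the quotient. So the quotient is $\kappa^{++}$-c.c. Hence $\PP_\kappa$ is $\kappa^{+n+1}$-c.c., and (P1) holds.

Conditions of the quotient which differ only in the component $q$ of the last block are equivalent in it. This leaves $\kappa^{+n}$ classes. Counting nice names in $V[H]$, we see that $2^{\kappa^{+i}}=\kappa^{+n+i}$ holds in $V[G]$ for $1\le i\le n$.

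\smallskip
\emph{Step 5: subsets of $\kappa$.} Let $p=(s,b)\in G$. The witnesses for the extensions of $p$ in $G$ determine, for each $\beta\in C$ above the last point of $p$, an object $\nu^p_\beta\in A^b$ with $(\nu_\beta^p)^0=\beta$. If $p'\le p$ is in $G$, then $\nu_\beta^{p'}\res d^b=\nu_\beta^p$ for all sufficiently large $\beta$. So, apart from an initial segment, this sequence depends only on $G$ and $d^b$. By density, each $\gamma\in[\kappa,\kappa^{+n})$ gives a function $\beta\mapsto\nu_\beta^p(\gamma)$ on a final segment of $C$, and distinct ordinals give eventually different functions. Thus $2^\kappa\ge\kappa^{+n}$.

Let $\dot x$ name a set $x\subseteq\kappa$. By Lemmas \ref{prikry}, \ref{reduce} and \ref{fusion}, there is $p=(s,b)\in G$ such that for all $\nu\in A^b$ and $\zeta<\nu^0$, the condition $(t,b\up\nu)$ decides ``$\zeta\in\dot x$'' for densely many $t$. Put
\[
\dot x_\nu=\{(\check\zeta,t):\zeta<\nu^0,\ t\in\PP_{\nu^0}^+,\ (t,b\up\nu)\Vdash\zeta\in\dot x\}\in V_\kappa .
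\]
If $t\in G_\beta^+$, then $(t,b\up\nu_\beta^p)\in G$. Hence $x\cap\beta$ is the value of $\dot x_{\nu_\beta^p}$ under $G_\beta^+$, for all sufficiently large $\beta\in C$. So $x$ is determined by $G$ and the pair $(d^b,\langle\dot x_\nu:\nu\in A^b\rangle)\in H(\kappa^{+n})^V$. Thus $2^\kappa=\kappa^{+n}$, and (P2) holds.

If $x$ is OD, choose $\dot x$ so that each ``$\zeta\in\dot x$'' is a ground statement. By Corollary \ref{homog}(a), $\dot x_\nu$ then depends only on $\nu^0$. So $x$ is determined by $G$ and a partial function from $\kappa$ to $V_\kappa$ which lies in $V$. There are $\kappa^+$ of these, and (P3) holds at $\kappa$.

\smallskip
\emph{Step 6: \textup{(P3)} at $\lambda\ge\kappa^+$.} To a formula $\varphi$ with ordinal parameters assign, in $V$, the sequence $\langle Y_\zeta:\zeta<\lambda\rangle$, where $Y_\zeta$ is the set of types of conditions forcing $\varphi(\zeta)$. There are $\lambda^+$ such sequences. Suppose that $\varphi$ and $\psi$ receive the same one. A condition forcing $\varphi(\zeta)\wedge\neg\psi(\zeta)$ would have the same type as some condition forcing $\psi(\zeta)$, contrary to Corollary \ref{homog}(b). By symmetry, $\varphi$ and $\psi$ define the same subset of $\lambda$.
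\end{proof}

This completes the recursion begun in Subsection 3.1.

\subsection{The limit model}
The next lemma is our only use of the forcing $\PP_\kappa$.

\begin{lemma}\label{distr}
Let $\psi(\rho,a)$ be a formula with ordinal parameters. Suppose that for every position $(N,\rho)$ and every $a\in N$:
\begin{itemize}
\item[(a)] if $N\models\psi(\rho,a)$, then every continuation $(T,Z,\rho')$ forces $\psi(\rho',a)$;
\item[(b)] some continuation $(T,Z,\rho')$ forces $\psi(\rho',a)$.
\end{itemize}
Then for every position $(N,\rho)$ and every $y\in N$, some continuation $(T,Z,\rho')$ forces $\forall a\in y\ \psi(\rho',a)$.
\end{lemma}

\begin{proof}
After two steps we may assume that $y\subseteq H$, where $H=H(\lambda)^N$ for a cardinal $\lambda$, and that $\delta:=|H|^+\le\rho$. Further continuations preserve $H(\lambda)$ and the cardinal $\delta$.

Let $\Sigma$ be the following strategy. If $\psi$ holds for all $a\in H(\lambda)$, take the trivial continuation. Otherwise take the least continuation, in the canonical well-order of OD, which forces $\psi$ for some particular $a\in H(\lambda)$ for which $\psi$ now fails. It exists by (b).

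Let $N$ be the extension by a forcing $\PP_0^+$ of height $\rho_0=\rho$. Carry out the construction above with $\Sigma$ and $\delta$, and choose $\kappa\in X$ with $\ell(\kappa)=\delta$. We claim that the continuation $\PP_{0,\kappa}$ works. In the extension $V[G]$ put
\[
H_\beta=\{a\in H:V[G_\beta]\models\psi(\beta,a)\}\qquad(\beta\in C\cup\{\kappa\}),
\]
where $G_\kappa=G$. For $\beta<\beta'$ we have $(V[G_\beta],\beta)\sqsubseteq(V[G_\beta^+],\rho_\beta)\sqsubseteq(V[G_{\beta'}],\beta')$, so $H_\beta\subseteq H_{\beta'}$ by (a). By the choice of $\Sigma$, the inclusion is proper unless $H_\beta=H$. Since $|C|\ge\delta>|H|$, we must have $H_\kappa=H$.
\end{proof}

\begin{theorem}\label{model}
Every countable model $V$ of $\mathrm{ZFC}+(*)$ has an outer model $W$ of ZFC in which:
\begin{itemize}
\item[(a)] $2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$;
\item[(b)] every infinite cardinal $\lambda$ has at most $\lambda^+$ ordinal definable subsets;
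\item[(c)] every singular limit ordinal $\gamma$ has a cofinal subset of order type less than $\gamma$ which is definable over some $H(\lambda)$ with parameters from $V$.
\end{itemize}
\end{theorem}

\begin{proof}
We use a form of Robinson's infinite forcing \cite{Ro}. The model $V$ need not be well founded. For each formula $\varphi$, built with $\wedge$, $\neg$ and $\exists$, define a relation $(N,\rho)\rhd\varphi(\vec a)$ by recursion on $\varphi$:
\begin{itemize}
\item for atomic $\varphi$ it means that $N\models\varphi(\vec a)$;
\item $(N,\rho)\rhd\varphi\wedge\psi$ if $(N,\rho)\rhd\varphi$ and $(N,\rho)\rhd\psi$;
\item $(N,\rho)\rhd\exists x\,\varphi(x)$ if $(N,\rho)\rhd\varphi(a)$ for some $a\in N$;
\item $(N,\rho)\rhd\neg\varphi$ if no continuation forces that $(N[G],\rho')\rhd\varphi$.
\end{itemize}
For each $\varphi$ this relation is definable in $N$ from $\rho$. By induction on $\varphi$ and Lemma \ref{basic}(c), it persists under $\sqsubseteq$.

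Say that $\varphi(\vec a)$ is \emph{settled} if $\rhd$ holds for it or for its negation. Being settled satisfies both hypotheses of Lemma \ref{distr}. By countability we can therefore build a chain of positions
\[
(N_0,\omega)\sqsubseteq(N_1,\rho_1)\sqsubseteq(N_2,\rho_2)\sqsubseteq\cdots
\]
such that the $\rho_k$ are cofinal in the ordinals of $V$ and, for every $\varphi$ and every set $y\in N_k$ of tuples, some later position settles $\varphi(\vec a)$ for all $\vec a\in y$. Let $W=\bigcup_kN_k$. By induction on $\varphi$, using persistence and, for negations, the fact that every instance is eventually settled,
\begin{equation}\label{truth}
W\models\varphi(\vec a)\iff(N_k,\rho_k)\rhd\varphi(\vec a)\text{ for some }k.
\end{equation}

Suppose that $N_k$ settles $\varphi(a)$ for all $a\in y$; further parameters are allowed. Then
\begin{equation}\label{sep}
\{a\in y:W\models\varphi(a)\}=\{a\in y:(N_k,\rho_k)\rhd\varphi(a)\}\in N_k .
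\end{equation}
So Separation holds in $W$. Suppose that $W\models\forall a\in y\,\exists x\,\varphi(a,x)$, and let $N_k$ settle all the formulas $\exists x\,\varphi(a,x)$ for $a\in y$. For each $a\in y$ there is then $x\in N_k$ with $(N_k,\rho_k)\rhd\varphi(a,x)$. Collection in $N_k$ and \eqref{truth} give Collection in $W$. A set of size at most $\rho_k$ in $N_k$ acquires no further subsets, which gives Power Set. The remaining axioms, including Choice, pass directly to the union.

Parts (a) and (c) follow from (P2), (P4) and Lemma \ref{basic}(a). For (b), fix $l$ with $\lambda\le\rho_l$. By \eqref{sep}, a subset of $\lambda$ which is ordinal definable in $W$ is OD in some $N_k$ with $k\ge l$. By Lemma \ref{basic} it is OD in $N_l$, and (P3) applies.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
Assume that there is no sharp for an inner model with a strong cardinal. Then $K$ is a fine structural extender model, and it satisfies $V=K$, the GCH and $V=\HOD$. We use two published results.
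\begin{itemize}
\item[(K1)] (Gitik and Mitchell \cite[Theorem 1]{GMi}.) If $\kappa$ is a singular strong limit cardinal of cofinality $\delta>\omega_1$ and $2^\kappa\ge\kappa^{+n}$, then $o(\kappa)\ge\kappa^{+n}+\delta$ in $K$.
\item[(K2)] (See Jensen and Steel \cite[Theorem 1.1]{JS}.) $K$ is unchanged by set forcing, and $K|\omega_1$ is definable over $J_{\omega_1}(\mathcal P(\omega))$ by a fixed formula.
\end{itemize}

First we extract the sequence $\vec E$ in $K$. List in order the total extenders on the sequence of $K$ with critical point $\kappa$ and index above $\kappa^{+n}$, keeping at most the first $\kappa$ of them. Let $\ell(\kappa)$ be the length of the list, and let $E_{\kappa,\xi}$ be the restriction to $\kappa^{+n}$ of its $\xi$-th member $E$.

The ultrapower by $E$ agrees with $K$ below the index of $E$. So it contains $H(\kappa^{+n})$ and has the earlier members of the list on its sequence. It has no later total extender on $\kappa$, since by the initial segment condition such an extender would produce at least $\kappa$ members of the list before $E$. The factor map from the ultrapower by $E_{\kappa,\xi}$ is the identity up to and including $\kappa^{+n}$. This gives the first two clauses of $(*)$. The third follows from theory (3).

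Theory (1) clearly implies theory (2).

Assume theory (2). If the sharp exists, there is an inner model of $V=K$ with a strong cardinal $\kappa$, and its $V_\kappa$ satisfies (3) by reflection. Otherwise let $\delta$ be an ordinal and let $D$ be a club definable in $K$. Then $D$ contains a singular strong limit cardinal $\kappa$ of $V$ whose cofinality exceeds $\delta$ and $\omega_1$. By (K1), $K\models o(\kappa)\ge\kappa^{+n}+\delta$. So $K$ satisfies (3).

Finally let $V$ be a countable model of (3), and let $W=\bigcup_kN_k$ be given by Theorem \ref{model}. We check that $V\subseteq\HOD^W$. Let $x\in V$ be a subset of an infinite cardinal $\lambda$ of $W$, and take $k$ with $\lambda\le\rho_k$. Put $M=L(\mathcal P(\lambda))^W=L(\mathcal P(\lambda))^{N_k}$. If $h$ is $\Col(\omega,\lambda)$-generic over $N_k$, then $M[h]$ and $N_k[h]$ have the same reals, and $x\in K|\omega_1^{N_k[h]}$. By (K2), $x$ is definable in $M[h]$ from its place in the order of $K$. A condition forces this over $M$, so $x$ is ordinal definable in $M$ and hence in $W$.

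By Theorem \ref{model}(c), every singular limit ordinal of $W$ is therefore singular in $\HOD^W$. So the two models have the same regular cardinals, and hence the same cofinalities and cardinals. By Theorem \ref{model}(b), $\HOD^W$ then satisfies the GCH. Thus $W$ is a model of (1). \qed

\section{The top cardinal can remain inaccessible}

We now prove Theorem \ref{inacc}. Consider only positions $(N,\rho)$ with $\rho<\theta$ and continuations of rank less than $\theta$. Section 2 and the construction of Section 3, up to and including Lemma \ref{distr}, remain valid with this restriction. Indeed, the closure points used to define $X$ form a club in $\theta$, so the cardinal $\kappa$ in Lemma \ref{distr} can be found below $\theta$.

For a position $(N,\rho)$, let $\CC(N,\rho)\in N$ be the finite support iteration of length $\omega$ which at each stage forces with the lottery sum of all continuations of the current position. Start from a position $(N_0,\omega)$ and force with $\CC(N_0,\omega)$. This gives a chain of positions $(N_k,\rho_k)$, with the $\rho_k$ cofinal in $\theta$, and the part of the iteration above $N_k$ is $\CC(N_k,\rho_k)$. Let $W=\bigcup_k(V_\theta)^{N_k}$. Let $V(W)$ be the least transitive model of ZF which includes $V$ and has $W$ as an element.

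\begin{lemma}\label{capture}
Let $y\in W$, and let $h\in V(W)$ be a function from $y$ to the ordinals. Then $h\in N_k$ for some $k$. If $y$ is an ordinal and $h$ is definable in $V(W)$ from $W$ and ordinals, then $h$ is OD in $N_k$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
The function $h$ is definable in $(V(W),\in,V)$ from $W$, ordinals and some $e\in W$. Fix the formula and the ordinals. Let $\psi(\rho,\langle e,a\rangle)$ say in $N$ that the weakest condition of $\CC(N,\rho)$ decides the value at $a$ of the function so defined from $e$. We take the value to be $0$ when the definition fails.

Below the choice of a continuation $T$, the forcing $\CC(N,\rho)$ is $T*\CC(N[G],\rho')$. So $\psi$ satisfies (a) of Lemma \ref{distr}. It satisfies (b) because a condition deciding the value involves only finitely many stages, and $\sqsubseteq$ is transitive. By Lemma \ref{distr} and genericity, all sufficiently late $N_k$ satisfy $\psi(\rho_k,\langle e,a\rangle)$ for every $a\in y$. In such a model, $h$ is defined from $y$, $e$ and ordinals by means of the forcing relation of $\CC(N_k,\rho_k)$.
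\end{proof}

\emph{Proof of Theorem \ref{inacc}.} Work in $V(W)$. By the lemma, every subset of an element of $W$ is in $W$. Since $\theta$ is inaccessible in each $N_k$, every function from an element of $W$ to $\theta$ is bounded. Each element of $W$ has a well-order in $W$, and its power set stabilizes along the chain. By induction on rank, $W$ is therefore the $V_\theta$ of $V(W)$, and it satisfies ZFC.

Parts (a)--(c) of Theorem \ref{model} hold in $W$ by the same proof, with Lemma \ref{capture} in place of \eqref{sep}. As in Subsection 3.9, $W$ satisfies theory (1).

It remains to restore the axiom of choice. Force over $V(W)$ with the sequences of length less than $\theta$ of elements of $W$, ordered by end-extension. These sequences belong to $W$. Let $\langle D_i:i<\lambda\rangle$, with $\lambda<\theta$, be dense open sets. By the boundedness property there are arbitrarily large $\gamma<\theta$, of cofinality greater than $\lambda$, such that each condition in $W_\gamma$ has an extension in each $D_i\cap W_\gamma$. Using a well-order of $W_\gamma$, we can meet all the $D_i$ along a descending sequence.

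So this forcing adds no sequences of ordinals of length less than $\theta$, and it well-orders $W$. The resulting model satisfies ZFC, $\theta$ is inaccessible in it, and its $V_\theta$ is $W$. It lies between $V$ and a set generic extension of $V$, so it is itself a set generic extension of $V$. \qed

\section{Some remarks and open problems}

The core model was used in the upper bound only to supply the extenders and to put $V$ inside $\HOD^W$. Theorem \ref{model} applies to any countable model of $(*)$, and gives theory (1) whenever $V\subseteq\HOD^W$.

\begin{question}
In Theorem \ref{inacc}, can $V=K$ be replaced by the GCH, with the hypothesis on $\theta$ stated for a coherent sequence of extenders?
\end{question}

If $V$ and HOD have the same cardinals and both have a constant gap, then the gap of HOD is at most that of $V$. Theorem \ref{main} realizes the extreme case in which the gap of HOD is $1$.

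\begin{question}
Let $1<m<n<\omega$. Is it consistent that $2^\lambda=\lambda^{+n}$ for all infinite $\lambda$, that $\HOD$ satisfies $2^\lambda=\lambda^{+m}$ for all infinite $\lambda$, and that $V$ and $\HOD$ have the same cofinalities?
\end{question}

\begin{thebibliography}{99}

\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. 133 (1991), 1--35.

\bibitem{FG} S.-D. Friedman and M. Golshani, \emph{Killing GCH everywhere by a cofinality-preserving forcing notion over a model of GCH}, Fund. Math. 223 (2013), 171--193.

\bibitem{FM} S.-D. Friedman and M. Magidor, \emph{The number of normal measures}, J. Symbolic Logic 74 (2009), 1069--1080.

\bibitem{GJ1} M. Gitik and S. Jirattikansakul, \emph{Another method to add a closed unbounded set of former regulars}, arXiv:2206.05693.

\bibitem{GJ2} M. Gitik and S. Jirattikansakul, \emph{Extender-based Magidor-Radin forcings without top extenders}, arXiv:2306.12831.

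\bibitem{GMe} M. Gitik and C. Merimovich, \emph{Some applications of supercompact extender based forcings to HOD}, J. Symbolic Logic 83 (2018), 461--476.

\bibitem{GMi} M. Gitik and W. J. Mitchell, \emph{Indiscernible sequences for extenders, and the singular cardinal hypothesis}, Ann. Pure Appl. Logic 82 (1996), 273--316.

\bibitem{Go} M. Golshani, \emph{HOD, V and the GCH}, J. Symbolic Logic 82 (2017), 224--246.

\bibitem{JS} R. Jensen and J. Steel, \emph{$K$ without the measurable}, J. Symbolic Logic 78 (2013), 708--734.

\bibitem{Me1} C. Merimovich, \emph{A power function with a fixed finite gap everywhere}, J. Symbolic Logic 72 (2007), 361--417.

\bibitem{Me2} C. Merimovich, \emph{Extender-based Magidor-Radin forcing}, Israel J. Math. 182 (2011), 439--480.

\bibitem{Ro} A. Robinson, \emph{Infinite forcing in model theory}, in: Proceedings of the Second Scandinavian Logic Symposium, North-Holland, 1971, 317--340.

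\end{thebibliography}

\end{document}
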